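# Bounds on Operator Dimensions at Arbitrary Spin from the Average Null Energy Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive analytic lower bounds on the dimension of a primary operator $h$ of any spin $(k,\bar k)$ in a unitary four-dimensional conformal field theory with a stress tensor. The conjecture $\Delta\ge\max\{k,\bar k\}$ of Córdova and Diab is proved for every representation with $\max\{k,\bar k\}\le17$. Conserved currents with $|k-\bar k|>4$ are excluded at all spins, with an explicit gap above the unitarity bound. For general spins we obtain an explicit bound and show that it is within an additive constant of the best one that the average null energy condition for $\langle h^\dagger Th\rangle$ can give. For $(k,0)$ operators we determine that best bound exactly. It grows as $\sqrt3\,k/2$, so the conjecture at large spin, which remains open, requires other input.

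## 1 Introduction

The average null energy condition (ANEC) forbids some unitary representations of the conformal group from appearing in a local theory [1]. To our knowledge, this has been worked out only for operators with at most one spinor index of one chirality, and in large part numerically. In this paper we treat all Lorentz representations analytically. We avoid enumerating three-point structures by combining the conformal collider of [2] with the symmetries of $\mathbb R\times S^3$.

### 1.1 Chiral Operators and the Unitarity Bound

Let $h$ be a primary other than the identity, with $k$ undotted and $\bar k$ dotted indices. Replacing $h$ by $h^\dagger$ if necessary, we take $k\ge\bar k$ throughout. The twist is

$$s=\Delta-\tfrac12(k+\bar k).$$

Unitarity requires $s\ge1$ if $\bar k=0$ and $s\ge2$ otherwise [3]. Equality gives a free field in the first case and a conserved current in the second. The Weinberg-Witten theorem [4] excludes free fields with $k>2$. The currents that can be built from the remaining free fields are those with $k-\bar k\le4$.

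### 1.2 Hints from Colliders and Plane Waves

Córdova and Diab [1] found that the ANEC implies $\Delta\ge k$ for spins $(k,0)$ with $k\le20$, and numerically for $(6,1)$ and $(7,1)$. They proposed that every representation with $k-\bar k>4$ has a gap above the unitarity bound, and conjectured that $\Delta\ge k$ always holds.

Manenti, Stergiou and Vichi [5] studied $\bar k=0,1$ by semidefinite programming. Without an analytic proof, they summarized their results up to $k=10^3$ by

$$\Delta\ge\min\{k,\ (13k+42)/15\}.\tag{1.1}$$

More recently, Komargodski, Miscioscia and Popov [6] argued for the full conjecture under the assumption that the theory is causal, or has energy bounded below, on a certain pp-wave. They list a proof of these properties as an open problem. We do not assume them.

### 1.3 The Average Null Energy Condition

We use a conserved traceless stress tensor whose charges generate the conformal group, together with the ANEC [7, 8]. The ANEC will appear in two conformally equivalent forms.

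In flat space, the energy flux at null infinity in the direction $n$ obeys [2]

$$\mathcal E(n)\ge0,\qquad \int dn\,(1,n)^\mu\,\mathcal E(n)=P^\mu.\tag{1.2}$$

On the unit cylinder, with the vacuum value of $T$ subtracted, the same operator is a positive multiple of

$$\int_{t_0}^{t_0+\pi}dt\,\sin^4(t-t_0)\,T_{\mu\nu}u^\mu u^\nu\ \ge0.\tag{1.3}$$

Here $u=(1,n)$ is tangent to a null geodesic. The inequality holds for every such geodesic and every $t_0$ [9, 10].

We call a unitary triple $(\Delta,k,\bar k)$ *admissible* if there is a Hermitian conformal three-point function $\langle h^\dagger Th\rangle$ obeying conservation, the Ward identities and the ANEC. Let $\Delta_*(k,\bar k)$ be the infimum of the admissible dimensions. This is the strongest bound that the method of [1, 5] can produce.

### 1.4 Results and Remaining Questions

Our first result applies to every representation.

**Theorem 1.** *Every primary satisfies $\Delta\ge\Phi(k,\bar k)$, where*

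$$\Phi(k,\bar k)=\max_{0\le p\le1}\left[\frac{k+\bar k}{2}\sqrt{1-p^2}+\frac{k-\bar k}{2}\sqrt{p(2-p)}\right].$$

Taking $p=1/2$ gives $\Delta\ge\sqrt3\,k/2$ for all $\bar k$. When $k-\bar k\ll k$, the theorem bounds the twist by a quantity of order $(k-\bar k)^{4/3}k^{-1/3}$.

**Theorem 2.** *The bound $\Delta\ge k$ holds for all $\bar k\le k\le17$. It also holds for $k\le20$ when $\bar k\le1$.*

This is sharp whenever $k-\bar k\ge4$ is even. It is saturated by the free Maxwell current $F\partial^{\bar k}F'$ of spin $(\bar k+4,\bar k)$, multiplied by self-dual field strengths of further species.

**Theorem 3.** *If $\bar k\ge1$ and $k-\bar k>4$, then*

$$\Delta\ \ge\ 2+\frac{k+\bar k}{2}+\frac{3(k-\bar k-4)}{(k+1)(\bar k+1)+6}.$$

This establishes the gap proposed in [1] for all spins. In particular, the spins that conserved currents can have are exactly those found in free theories.

**Theorem 4.** *(a) For all spins, $\Phi(k,\bar k)\le\Delta_*(k,\bar k)\le\Phi(k,\bar k)+6$.*

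*(b) For $k\ge21$, $\Delta_*(k,0)$ is the least $\Delta\ge\sqrt3\,k/2$ at which one of the cubics $W_0,\dots,W_{k-1}$ in (4.3) is non-negative. It satisfies*

$$\Delta_*(k,0)\le2+\tfrac12\sqrt{3k^2+6k-8}<k,\qquad \Delta_*(k,0)=\tfrac{\sqrt3}{2}(k+1)+2+O(1/k).$$

Thus the slope $13/15\approx0.8667$ in (1.1) approximates $\sqrt3/2\approx0.8660$. The formula (1.1) exceeds $\Delta_*(k,0)$ for every $k>66$.

We do not prove $\Delta\ge k$ for all spins, and Theorem 4 shows that these constraints on $\langle h^\dagger Th\rangle$ cannot do so. Theorem 4 does not refute the conjecture either, since an admissible three-point function need not belong to any theory.

Theorem 1 is proved in Section 2, Theorems 2 and 3 in Section 3, and Theorem 4 in Section 4.

## 2 Constraining Operators in $(k,\bar k)$ Representations

In this section $T_{\mu\nu}$ denotes the expectation value on the cylinder in the highest-weight primary state. Its energy is $\Delta$, and its angular momenta in two orthogonal planes are $J_{1,2}=(k\pm\bar k)/2$. It is independent of time. It is also even under the antipodal map of $S^3$, which acts on the state by a sign.

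We will express $\Delta-\Omega_1J_1-\Omega_2J_2$ as a positive superposition of the integrals (1.3).

### 2.1 Conformal Ward Identities

Write points of $S^3$ as $x=(r_1e^{i\phi_1},r_2e^{i\phi_2})$, with $r_1=\cos\theta$, $r_2=\sin\theta$ and $\rho_i=r_i^2$. Fix $p\in(0,1)$ and set

$$p_1=1-p,\qquad p_2=p,\qquad \Omega_i=\sqrt{p_i(2-p_i)},\qquad f=\tfrac12(p_1\rho_1+p_2\rho_2).$$

In the orthonormal frame along $(t,\phi_1,\phi_2,\theta)$, define a symmetric traceless tensor with non-zero components

$$S^{tt}=1-f,\qquad S^{ti}=\tfrac12\Omega_ir_i,\qquad S^{ii}=\tfrac12p_i,\qquad S^{\theta\theta}=\tfrac12(p_1\rho_2+p_2\rho_1).\tag{2.1}$$

Its spatial part is the restriction to the tangent space of the constant matrix $M=\frac12\,\mathrm{diag}(p_1,p_1,p_2,p_2)$. Since $f=x\cdot Mx$, we have

$$S^{ab}=\tfrac12\nabla^a\nabla^bf+fg^{ab}.$$

Conservation and time independence give $\nabla^aT_{ab}=0$, and tracelessness gives $g^{ab}T_{ab}=T_{tt}$. Hence $\int S^{ab}T_{ab}=\int fT_{tt}$. The Ward identities $\int T_{tt}=\Delta$ and $\int T_{t\phi_i}=-J_i$ then give

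$$\int_{S^3}S^{\mu\nu}T_{\mu\nu}=\Delta-\Omega_1J_1-\Omega_2J_2.\tag{2.2}$$

### 2.2 A Superposition of Light Rays

Take $p\ne1/2$ and put $\omega_i=\Omega_i/p_i$. Then

$$\omega_1^2-1=2p_2/p_1,\qquad \omega_2^2-1=2p_1/p_2.\tag{2.3}$$

The Killing vector $\zeta=\partial_t+\sum\omega_i\partial_{\phi_i}$ is therefore spacelike everywhere.

A null geodesic with tangent $u=(1,n)$ has conserved angular momenta $\ell_i=r_in_i$. We use only the geodesics orthogonal to $\zeta$, that is, those with $\sum\omega_i\ell_i=1$. On them define

$$m_\pm=1\pm(\ell_1+\ell_2)=\sum_i(\omega_i\pm1)\ell_i,\qquad y_\pm=\sum_i(\omega_i\pm1)\rho_i,$$

$$w=\frac1{m_+m_-}\left(\frac{c_+y_+^2}{m_+}+\frac{c_-y_-^2}{m_-}\right),\qquad c_\pm=\big[(\omega_1\pm1)(\omega_2\pm1)\big]^{-1/2}.$$

Note that $c_+c_-=1/2$ by (2.3). For fixed $x$, write

$$\langle X\rangle=\frac1{2\pi}\int dn\,\delta\Big(\sum\omega_i\ell_i-1\Big)X.$$

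We claim that $w>0$ and that

$$\langle w\,u^\mu u^\nu\rangle=\gamma\,S^{\mu\nu}\tag{2.4}$$

for a positive constant $\gamma$.

To see this, set $R^2=\sum\omega_i^2\rho_i$ and $\bar\omega=\sum\omega_i\rho_i$, so that $y_\pm=\bar\omega\pm1>0$. The allowed $n$ form a circle with measure $d\varphi/(2\pi R)$. On it,

$$m_\pm=1\pm\bar\omega/R^2\pm\varrho\cos\varphi,\qquad \varrho^2=(1-R^{-2})(1-\bar\omega^2/R^2).$$

Because $(1\pm\bar\omega/R^2)^2-\varrho^2=y_\pm^2/R^2$, both $m_\pm$ are strictly positive, and

$$\langle m_\pm^{-1}\rangle=\frac1{y_\pm},\qquad \langle m_\pm^{-2}\rangle=\frac{R^2\pm\bar\omega}{y_\pm^3}.$$

Using $m_++m_-=2$ and $R^2-\bar\omega^2=(\omega_1-\omega_2)^2\rho_1\rho_2$, we find

$$\langle wm_+m_-\rangle=c_+y_++c_-y_-,\qquad 
\langle wm_\mp^2\rangle=c_\pm y_\mp+\frac{c_\mp y_\mp^2+2c_\pm(\omega_1-\omega_2)^2\rho_1\rho_2}{y_\pm}.$$

The last denominator cancels, by $c_+c_-=1/2$ and Lagrange's identity

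$$y_\pm\sum_i\rho_i\frac{(\omega_i\mp1)^2}{\omega_i\pm1}=y_\mp^2+4c_\pm^2(\omega_1-\omega_2)^2\rho_1\rho_2.$$

All three moments therefore take the form

$$\langle wm_\epsilon m_{\epsilon'}\rangle=\sum_i\gamma_i\rho_i(\omega_i+\epsilon)(\omega_i+\epsilon'),\qquad \gamma_i=\frac{c_+}{\omega_i-1}+\frac{c_-}{\omega_i+1},$$

with $\epsilon,\epsilon'=\pm1$. Since $\omega_1\ne\omega_2$, this is equivalent to $\langle w\ell_i\ell_j\rangle=\gamma_i\rho_i\delta_{ij}$.

Next, the expression

$$\gamma_1(\omega_1^2-1)\sqrt{\omega_2^2-1}=\sqrt{(\omega_1+1)(\omega_2-1)}+\sqrt{(\omega_1-1)(\omega_2+1)}$$

is symmetric under $1\leftrightarrow2$. With (2.3) this gives $\gamma_1/\gamma_2=p_1/p_2$, so we may write $\gamma_i=\gamma p_i/2$.

This proves the $ij$ components of (2.4). The $ti$ and $tt$ components follow from $u^t=\sum\omega_i\ell_i$. The mixed $\theta$ components vanish by the symmetry $\varphi\to-\varphi$, and tracelessness fixes the $\theta\theta$ component.

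### 2.3 Average Null Energy Condition

Along any null geodesic, $T_{uu}\equiv T_{\mu\nu}u^\mu u^\nu$ has period $\pi$. So (1.3) says that $\int_0^\pi A^4T_{uu}\,dt\ge0$ for every real linear combination $A$ of $\cos t$ and $\sin t$.

Along a geodesic the $m_\pm$ are constant, while each $y_\pm$ is a positive quadratic form in $(\cos t,\sin t)$. Write it as $A_1^2+A_2^2$. Then

$$y_\pm^2=\frac83\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,(A_1\cos\vartheta+A_2\sin\vartheta)^4,$$

and hence $\int_0^\pi w\,T_{uu}\,dt\ge0$ on each of our geodesics.

The measure $dx\,dn\,\delta(\sum\omega_i\ell_i-1)$ is invariant under the geodesic flow. Integrating against it and using (2.4) and (2.2) gives

$$\Delta\ge\Omega_1J_1+\Omega_2J_2.$$

The values $p=0,\frac12,1$ follow by continuity. This proves Theorem 1.

## 3 Constraining Operators of Low Spin or Low Twist

At moderate spin, momentum eigenstates give stronger bounds. In [1] the decisive states for $\bar k=0$ were the extremal and next-to-extremal polarizations. We extend that observation to all $\bar k$ by tracing over the dotted indices. Free fields satisfy Theorem 2 by [4], so we assume $s>1$ and $k\ge1$.

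### 3.1 From the Collider to the Cylinder

Let $\mathcal R$ be the finite-dimensional Hilbert space of polarizations of $h$ at rest with unit mass. Contracting the indices with $\eta=(1,x)$ and $\tilde\eta=(1,y)$ gives vectors

$$g(\eta,\tilde\eta)=\sum_{a=0}^k\sum_{b=0}^{\bar k}g_{ab}\,x^ay^b\in\mathcal R.$$

On $\mathcal R$, the detector $4\pi\mathcal E(n)$ acts as a positive semidefinite matrix $\mathsf E$. By (1.2) its angular average is the identity, so

$$\operatorname{Tr}\mathsf E=\dim\mathcal R\le(k+1)(\bar k+1).\tag{3.1}$$

We write $\|v\|$ for the norm on $\mathcal R$, and set $(v,v')=\langle v|\mathsf E|v'\rangle$ and $|v|^2=(v,v)$.

Represent a momentum by a positive $2\times2$ matrix $P$ with $\operatorname{tr}P=2P^0$ and $P_{11}=P^0-n\cdot\vec P$. Factor it as

$$P=\Lambda\Lambda^\dagger,\qquad \Lambda=\begin{pmatrix}\alpha&0\\ z&\beta\end{pmatrix},\qquad d^4P\propto\alpha^2\,d\alpha^2\,d\beta^2\,d^2z.$$

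The matrix $\Lambda$ is a dilatation times a Lorentz transformation that fixes the direction of the detector. By covariance, the two-point function at momentum $P$ is

$$(\det P)^{s-2}\,\|g(\eta\Lambda,\tilde\eta\bar\Lambda)\|^2.$$

Inserting $4\pi\mathcal E$ replaces $\|\cdot\|$ by $|\cdot|$ and supplies the usual factor $(\det P)^2/P_{11}^3$ [2].

The primary states on the cylinder are $|\eta,\tilde\eta\rangle=e^{-P^0}h(0;\eta,\tilde\eta)|0\rangle$ [11]. The two $SU(2)$ rotation groups of $S^3$ act on $\eta$ and $\tilde\eta$ separately. With $d\mu=\pi^{-1}e^{-\alpha^2-\beta^2-|z|^2}d\alpha^2d\beta^2d^2z$, we obtain

$$\langle\eta,\tilde\eta|\eta,\tilde\eta\rangle=\int d\mu\,\alpha^{2s-2}\beta^{2s-4}\,\|g(\eta\Lambda,\tilde\eta\bar\Lambda)\|^2,\tag{3.2}$$

$$\langle\eta,\tilde\eta|4\pi\mathcal E|\eta,\tilde\eta\rangle=\int d\mu\,\alpha^{2s-4}\beta^{2s}\,|g(\eta\Lambda,\tilde\eta\bar\Lambda)|^2,\tag{3.3}$$

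where

$$g(\eta\Lambda,\tilde\eta\bar\Lambda)=\sum_{a,b}g_{ab}\,(\alpha+xz)^{k-a}(x\beta)^a(\alpha+y\bar z)^{\bar k-b}(y\beta)^b.\tag{3.4}$$

Let $|A,B\rangle$ be the coefficient of $x^Ay^B$ in $|\eta,\tilde\eta\rangle$. We normalize $h$ so that this state has squared norm $\binom kA\binom{\bar k}B$. Define $E(A)$ to be the normalized expectation value of $4\pi\mathcal E$ in $|A,B\rangle$, averaged uniformly over $B$.

### 3.2 Conformal Ward Identities

Take the partial trace of $T_{\mu\nu}$ over the dotted indices of the primary states. The result is invariant under the dotted $SU(2)$. Every great circle is an orbit of a one-parameter subgroup of that group, so the traced $T_{uu}$ is constant along light rays.

The traced detector is therefore proportional to the traced $T_{uu}$ at the initial point of the ray. This is a rotationally covariant polynomial of degree two in $n$. Put $j=k/2$ and $m=j-A$. By the Wigner-Eckart theorem, $E(A)$ is a combination of $1$, $m$ and $m^2-j(j+1)/3$, which multiply the angular harmonics of degree $0$, $1$ and $2$.

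By (1.2), the first two terms equal $\langle P^0\rangle$ and $3\langle n\cdot\vec P\rangle$. Scaling in (3.2) gives $\langle P^0\rangle=\Delta$. The $\alpha$ integral gives $\langle P_{11}\rangle=s+k+\bar k-A-B$. Averaging over $B$, we find $\langle n\cdot\vec P\rangle=-m$. Thus

$$E(A)=\Delta-3m+\kappa\left(m^2-\tfrac13j(j+1)\right),\tag{3.5}$$

with one undetermined constant $\kappa$. Eliminating it between $A=0$ and $A=1$ yields

$$6(\Delta-k)=k\,E(1)-(k-6)\,E(0).\tag{3.6}$$

For $k\le6$ this already proves $\Delta\ge k$. For larger $k$ we must compare $E(1)$ with $E(0)$.

### 3.3 Average Null Energy Condition

Define

$$\nu=k+s-2,\qquad N=\bar k-b,\qquad \phi_b=g_{0b},\qquad \psi_b=\frac{b+1}{kN}\,g_{1,b+1},$$

with $\psi_{\bar k}=0$. Extract the coefficient of $x^Ay^B$ in (3.4) and put $r=B-b$. The integral over the phase of $z$ removes all cross terms except those between $\phi_b$ and $\psi_b$.

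For $A=0$, the contribution of a given $b$ to (3.3) is

$$\binom Nr^2r!\,\Gamma(\nu+1+N-r)\,\Gamma(s+b+1)\,|\phi_b|^2.$$

For $A=1$ there is a non-negative multiple of $|g_{10}|^2$, which we drop, and the terms

$$k^2\binom Nr^2r!\,\Gamma(\nu+N-r)\,\Gamma(s+b+1)\left[(r+1)|\phi_b|^2+2r\frac{s+b+1}{b+1}\operatorname{Re}(\phi_b,\psi_b)+r\frac{(s+b+1)(s+b+2)}{(b+1)^2}|\psi_b|^2\right].$$

The average over $B$ follows from Vandermonde's identity, in the form

$$\sum_{r=0}^N\frac{\binom Nr^2r!\,\Gamma(\nu+N-r)}{\binom{\bar k}{b+r}}\,\{1,\ r\}
=\frac{\Gamma(\nu)\Gamma(\nu+\bar k+1)}{\binom{\bar k}b\,\Gamma(\nu+b+1)}\left\{1,\ \frac{N(b+1)}{\nu+b+1}\right\}.$$

For $A=0$ it is used with $\nu$ replaced by $\nu+1$. Substituting in (3.6) gives our basic inequality,

$$6(\bar k+1)(\Delta-k)\ge\sum_{b=0}^{\bar k}w_b\Big[(\nu+\bar k+1)\big(k^2-(k-6)\nu\big)|\phi_b|^2+k^2N\,Q_b\Big],\tag{3.7}$$

where

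$$w_b=\frac{\Gamma(s+b+1)\Gamma(\nu)\Gamma(\nu+\bar k+1)}{\binom{\bar k}b\,\Gamma(\nu+b+2)}>0,$$

$$Q_b=b|\phi_b|^2+2(s+b+1)\operatorname{Re}(\phi_b,\psi_b)+\frac{(s+b+1)(s+b+2)}{b+1}|\psi_b|^2.$$

We will complete the square in $Q_b$ in two ways. With $c=b+1$ and $\chi_b=\phi_b+\psi_b$,

$$Q_b=\frac{s+c}{c(s+c+1)}\,\big|c\phi_b+(s+c+1)\psi_b\big|^2-\frac{s+1}{s+c+1}|\phi_b|^2,\tag{3.8}$$

$$Q_b=\frac{s+1}{sc}\,\big|c\phi_b+(s+c)\psi_b\big|^2-\frac{s+c}{s}|\chi_b|^2.\tag{3.9}$$

In each case the first term is non-negative by the ANEC.

### 3.4 Results for Low Spin

Insert (3.8) in (3.7) and use $N/(s+c+1)\le\bar k/(s+2)$. We conclude that $\Delta\ge k$ whenever

$$k^2\,\frac{\nu+1+\bar k/(s+2)}{\nu(\nu+\bar k+1)}\ge k-6.\tag{3.10}$$

Suppose that $k\ge7$ and $\Delta<k$, so that $s<s_0=(k-\bar k)/2$. The left side of (3.10) decreases with $s$. We therefore reach a contradiction if (3.10) holds at $s=s_0$. With $t=s_0+2$, that condition reads

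$$k^2\left(k-5+t+\frac{k+4}{t}\right)\ge(k-6)(k-4+t)(2k+1-t).\tag{3.11}$$

- **$7\le k\le16$.** The left side is at least $k^2(k-5+2\sqrt{k+4})$, and the right side is at most $\frac94(k-6)(k-1)^2$. It suffices that
$$\left(\frac k{k-1}\right)^2\left(1+\frac{1+2\sqrt{k+4}}{k-6}\right)\ge\frac94.$$
Both factors decrease with $k$, and at $k=16$ their product exceeds $2.26$.

- **$k=17$.** The difference of the two sides of (3.11) is $11(t-6)^2+179t+6069/t-1933$. It is positive because $2\sqrt{179\cdot6069}>2000$.

- **$\bar k=0,1$.** At $s=s_0$, (3.10) is equivalent to $k^2-22k+24\le0$ if $\bar k=0$. If $\bar k=1$, it follows from $k^2\ge(k-6)(\nu+1)$, that is, from $k^2-21k+18\le0$. Both conditions hold for $7\le k\le20$.

This proves Theorem 2.

### 3.5 Results Near the Unitarity Bound

Now let $\bar k\ge1$ and $k-\bar k>4$, and set $\delta=s-2\ge0$, so that $\nu=k+\delta$. The gap claimed in Theorem 3 is less than $3$, so we may assume $\delta\le3$. Then $k^2\ge(k-6)\nu$, and (3.7) and (3.9) give

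$$6(\bar k+1)(k-\Delta)\le\sum_{b<\bar k}\lambda_b|\chi_b|^2,\qquad \lambda_b=w_bk^2N\,\frac{s+c}{s}.\tag{3.12}$$

The $\chi_b$ are components of the divergence of $h$, so their norms vanish with $\delta$. In Appendix A we compute

$$\lambda_b\|\chi_b\|^2=\delta\cdot\frac k\nu\cdot\frac{s+c}{\nu+\bar k+1}\cdot\frac{(\bar k+1)(k+c)+\delta(kN+c)}{s(\nu+c)}.\tag{3.13}$$

The two middle factors are at most $1$. The last is at most $\bar k+1$, because $kN+c\le(\bar k+1)(k+c)$. Hence $\lambda_b\|\chi_b\|^2\le\delta(\bar k+1)$.

The $\chi_b$ have distinct helicities and are therefore orthogonal in $\mathcal R$. So the right side of (3.12) is at most $\delta(\bar k+1)\operatorname{Tr}\mathsf E$. By (3.1),

$$6(k-\Delta)\le\delta\,(k+1)(\bar k+1).$$

Substituting $k-\Delta=\frac12(k-\bar k-4)-\delta$ proves Theorem 3.

## 4 Optimality of the Bounds

The arguments above use only the properties that define admissibility, so $\Delta_*\ge\Phi$. We now construct admissible three-point functions.

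### 4.1 The Exact Bound for $(k,0)$ Operators

Let $k\ge21$ and $\sqrt3\,k/2\le\Delta\le k$, which implies $s>4$. There are three conformal structures, all conserved, and the Ward identities leave one free coefficient [1]. We parameterize the structures by

$$E(A)=t_0+t_1A+t_2A(A-1).$$

By (3.5), the Ward identities are

$$t_0+\tfrac12kt_1+\tfrac13k(k-1)t_2=\Delta,\qquad t_1+(k-1)t_2=3.$$

The first fixes the mean of $E(A)$. For a non-zero positive semidefinite $\mathsf E$ it can be arranged by rescaling. What remains is the homogeneous condition

$$W\equiv(\Delta-k)(k-1)t_2+\left(\Delta-\tfrac32k\right)t_1-3t_0=0.\tag{4.1}$$

Here $\mathsf E$ is diagonal in helicity, so the ANEC says that $e_a=|g_{a0}|^2/\binom ka$ is non-negative for $a=0,\dots,k$. In terms of rising factorials, (3.3) reads

$$E(A)=\Gamma(\nu+1-A)\sum_{a\le A}\binom Aa(k-A+1)_{A-a}\,\Gamma(s+1+a)\,e_a.$$

This system is triangular. By Vandermonde's identity, the falling factorial $E(A)=A^{\underline i}$ comes from

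$$e_a=\frac{a^{\underline i}\,(s-2)_{a-i}}{\Gamma(\nu+1-i)\,\Gamma(s+1+a)}.$$

Thus $e_a$ is a positive multiple of $q(a)/(s+a-4)_5$, where

$$q(a)=t_0(s+a-3)(s+a-4)+\nu t_1\,a(s+a-4)+\nu(\nu-1)t_2\,a(a-1).\tag{4.2}$$

Closed formulas for these matrix elements were given earlier in [5].

Every quadratic $q$ arises from a unique $(t_0,t_1,t_2)$. The cone of quadratics that are non-negative on $\{0,\dots,k\}$ is generated by $a(k-a)$ and by

$$q_r=(a-r)(a-r-1),\qquad r=0,\dots,k-1.$$

These correspond to the edges of the convex polygon with vertices $(a,a^2)$.

On $a(k-a)$, $W$ is a positive multiple of $(k-\Delta)\frac{\nu-2}{\nu-1}-(\frac32k-\Delta)$, which is negative. For $q_r$, solving (4.2) gives

$$\big(t_0,\ \nu t_1,\ \nu(\nu-1)t_2\big)=\frac{\big(r(r+1),\ -2r(s+r-3),\ (s+r-3)(s+r-4)\big)}{(s-3)(s-4)}.$$

So on $q_r$, $W$ is a positive multiple of

$$W_r=(\Delta-k)(k-1)(s+r-3)(s+r-4)+(3k-2\Delta)(\nu-1)\,r(s+r-3)-3\nu(\nu-1)\,r(r+1),\tag{4.3}$$

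where $s=\Delta-k/2$ and $\nu=\Delta+k/2-2$. The cone contains a non-zero solution of (4.1) exactly when some $W_r\ge0$. Since $W_0=0$ at $\Delta=k$, this proves the characterization in Theorem 4(b).

For the estimates, put $D=\Delta-2$, $C=j(j+1)$ and $v=j-r-\frac12$. Expanding (4.3) gives

$$-W_r=\mu_1\left(v^2-\tfrac14\right)-2\mu_2v+\mu_3,$$

$$\mu_1=5D^2+C-2,\qquad \mu_2=D(D^2+5C-4),\qquad \mu_3=(3C-1)D^2+(C-2)(3C-2).$$

The combination $\mu_2^2-\mu_1\mu_3$ factorizes, and we obtain

$$\mu_1W_r=(D^2-3C+2)\big(D^2-(j-1)^2\big)\big(D^2-(j+2)^2\big)+\mu_1^2\left[\tfrac14-\left(v-\frac{\mu_2}{\mu_1}\right)^2\right].\tag{4.4}$$

At $D^2=3C-2$ we have $\mu_2/\mu_1=D/2\in(0,j)$. Some allowed $v$ lies within $\frac12$ of this value, and for it $W_r\ge0$. Hence $\Delta=2+\frac12\sqrt{3k^2+6k-8}$ is admissible. This value is below $k$ because $k^2-22k+24>0$ for $k\ge21$.

Conversely, suppose that $\sqrt3\,j-2\le D\le\sqrt{3C-2}$ and $W_r\ge0$. The square bracket in (4.4) is at most $\frac14$, so $3C-2-D^2\le16+o(1)$ as $k\to\infty$. Thus $D=\sqrt3\,(j+\frac12)+O(1/k)$, which completes Theorem 4(b).

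### 4.2 Results for General $(k,\bar k)$ Operators

The inequality of Section 2 is saturated by the classical tensor

$$\mathsf t^{(p)}_{\mu\nu}=\frac{4\zeta_\mu\zeta_\nu-\zeta^2g_{\mu\nu}}{(\zeta^2)^3}.$$

This is the rigidly rotating conformal fluid [12], continued to spacelike velocity. It is smooth and traceless, and it is conserved because $\zeta$ is a Killing vector. It obeys the pointwise null energy condition, since $\mathsf t^{(p)}_{uu}=4(\zeta\cdot u)^2/(\zeta^2)^3$. Averaging over $u$ shows that its energy $e$ is positive.

Let $\vec\jmath$ denote its two angular momenta. By (2.2) and (2.4), $e\ge\vec\Omega(p')\cdot\vec\jmath$ for all $p'$, with equality at $p'=p$. So $\vec\jmath$ is an outward normal to the curve $\vec\Omega$ at $p$.

Any pair $(J_1,J_2)$ with positive entries is also an outward normal, at the $p$ that maximizes $\vec\Omega\cdot\vec J$. A positive multiple of that $\mathsf t^{(p)}$ therefore has angular momenta $\vec J$ and energy $\max_p\vec\Omega\cdot\vec J$. Any larger energy is reached by adding a conformal fluid at rest. For $J_2=0$, any larger energy is reached by taking $J_2$ small and averaging with the mirror image.

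Now let $\Delta>4+\Phi(k+2,\bar k+2)$. We have shown that there is a smooth, conserved, traceless tensor $\mathsf t$, independent of $t,\phi_1,\phi_2$, which obeys the null energy condition and has charges

$$(H,J_1,J_2)=\left(\Delta-4,\ \tfrac12(k+\bar k)+2,\ \tfrac12(k-\bar k)\right).\tag{4.5}$$

Its other conformal charges vanish by symmetry.

Let $\Psi$ be the highest-weight primary state of the multiplet $(\Delta,k,\bar k)$, and let $\Pi_g=g|\Psi\rangle\langle\Psi|g^{-1}$. Define

$$\Theta_{\mu\nu}(x)=\int_Gdg\,(g\cdot\mathsf t)_{\mu\nu}(x)\,\Pi_g.\tag{4.6}$$

Here $G$ is the conformal group modulo its center, with Haar measure normalized by $\int dg\,\Pi_g=1$. Our assumption on $\Delta$ implies $s>6$. In Appendix B we show that (4.6) then converges and that the charges of $\Theta$ are exactly the conformal generators.

By construction, $\Theta$ is Hermitian, conserved, traceless and conformally covariant. Its matrix elements between primaries are the OPE data of a unique conformal three-point function [13]. Covariance and analyticity identify this function with the matrix elements of $\Theta$ between the states $h(z)|0\rangle$, for $z$ in the forward tube.

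On the span of those states $\Theta_{uu}(x)$ is a non-negative form, so the ANEC holds. Hence $\Delta$ is admissible. Since $\Phi(k+2,\bar k+2)\le\Phi(k,\bar k)+2$, Theorem 4(a) follows.

## A Norms in the Rest Frame

Let $G_b=\|\phi_b\|^2$. For $A=0$, equation (3.2) is the triangular system

$$\binom{\bar k}B=\sum_{b\le B}\binom Nr^2r!\,\Gamma(s-1+b)\,\Gamma(\nu+2+\bar k-B)\,G_b,\qquad r=B-b.$$

By Vandermonde's identity its solution is

$$G_b=\binom{\bar k}b\frac{(\nu+1)_b}{\Gamma(s-1+b)\,\Gamma(\nu+\bar k+2)}.$$

With $c=b+1$ and $\delta=s-2$, it follows that

$$w_bG_b=\frac{(c+\delta)(c+\delta+1)}{\nu(\nu+c)(\nu+\bar k+1)}.\tag{A.1}$$

The ladder operators of the rotation group act on $\mathcal R$ by

$$Jg_{ab}=(a+1)g_{a+1,b}-(\bar k-b+1)g_{a,b-1},\qquad J^\dagger g_{ab}=(k-a+1)g_{a-1,b}-(b+1)g_{a,b+1}.$$

Put $K=k+c$. Then

$$kN\chi_b=NK\phi_b+cJ\phi_c,\qquad J^\dagger\phi_b=-c\phi_c,\qquad [J^\dagger,J]\phi_c=(K+1-N)\phi_c.$$

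Therefore

$$k^2N^2\|\chi_b\|^2=N^2K^2G_b+c^2\big[(K+1-N-2NK)G_c+(c+1)^2G_{c+1}\big].$$

Set $\varepsilon=k\delta/(c+\delta)$ and $\varepsilon'=k\delta/(c+\delta+1)$. The formula for $G_b$ gives

$$c^2G_c=N(K-\varepsilon)G_b,\qquad (c+1)^2G_{c+1}=(N-1)(K+1-\varepsilon')G_c.$$

Hence

$$k^2N\,\frac{\|\chi_b\|^2}{G_b}=NK\varepsilon-(N-1)(K-\varepsilon)\varepsilon'=k\delta\,\frac{(\bar k+1)K+\delta(kN+c)}{(c+\delta)(c+\delta+1)}.$$

Together with (A.1), this is (3.13).

## B Convergence and Ward Identities for $\Theta$

**Convergence.** Write $g=\kappa_1a\kappa_2$, where the $\kappa_i$ lie in the maximal compact subgroup and $a$ is a product of two commuting boosts of $\mathbb R^{4,2}$ with rapidities $\xi_1\ge\xi_2\ge0$. We need three estimates.

- The Haar density is $O(e^{4\xi_1+2\xi_2})$.
- On the cylinder, $g$ has conformal factor $O(e^{\xi_1})$ and Jacobian matrix $O(\|\mathrm{Ad}_g\|)=O(e^{\xi_1+\xi_2})$. A stress tensor transforms with two powers of each, so $g\cdot\mathsf t=O(e^{4\xi_1+2\xi_2})$ uniformly in $x$.
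- The element $a$ acts with rapidities $\xi_1\pm\xi_2$ in two commuting $\mathfrak{sl}(2,\mathbb R)$ subalgebras. Their compact generators are $(H\pm J_1)/2$, both at least $s/2$ on the multiplet. In a module of lowest weight $h_0$, matrix elements of a boost of rapidity $\xi$ between weight vectors are $O(e^{-h_0\xi})$. So matrix elements of $g$ between states of finite level are $O(e^{-s\xi_1})$.

Matrix elements of the integrand of (4.6), including the Haar density, are therefore $O(e^{(8-2s)\xi_1+4\xi_2})$. This is integrable for $s>6$. By invariance of the measure, convergence extends to conformal images of these states, and in particular to $h(z)|0\rangle$.

The same estimates show that the representation is square integrable. Schur orthogonality then allows the normalization $\int dg\,\Pi_g=1$.

**Ward identities.** We adapt the coherent-state representation of generators used by Lieb and Simon for compact groups [14, 15].

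Let $E_\alpha$ be the six root vectors that annihilate $\Psi$: the two $SU(2)$ raising operators and the four special conformal generators. In the basis $(H,J_1,J_2)$ their weights sum to $(-4,2,0)$. Let $\lambda$ be the weight of $\Psi$. For a generator $X$, decompose

$$\mathrm{Ad}_{g^{-1}}X=X_0(g)+\sum_\alpha\big(f_\alpha(g)E_\alpha+f_{-\alpha}(g)E_{-\alpha}\big),$$

with $X_0$ in the Cartan subalgebra. Since $E_\alpha|\Psi\rangle=0$ and $\langle\Psi|E_{-\alpha}=0$,

$$X\,\Pi_g=\lambda(X_0)\,\Pi_g+\sum_\alpha f_{-\alpha}\,\mathcal D_{-\alpha}\Pi_g,$$

where $\mathcal D_{-\alpha}$ is the left-invariant derivative along $E_{-\alpha}$. Differentiating $\mathrm{Ad}_{g^{-1}}X$ gives $\mathcal D_{-\alpha}f_{-\alpha}=-\alpha(X_0)$.

All terms are integrable by the estimates above, so we may integrate by parts:

$$X=\int_Gdg\,\Big(\lambda+\sum_\alpha\alpha\Big)\big(X_0(g)\big)\,\Pi_g.$$

The weight $\lambda+\sum\alpha$ is (4.5). The coefficient of $\Pi_g$ is thus the charge of $g\cdot\mathsf t$ associated with $X$, and the right side is the corresponding charge of $\Theta$.

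## References

[1] C. Córdova and K. Diab, *Universal Bounds on Operator Dimensions from the Average Null Energy Condition*, arXiv:1712.01089.

[2] D. M. Hofman and J. Maldacena, *Conformal collider physics: Energy and charge correlations*, arXiv:0803.1467.

[3] G. Mack, *All unitary ray representations of the conformal group SU(2,2) with positive energy*, Commun. Math. Phys. 55 (1977) 1.

[4] S. Weinberg and E. Witten, *Limits on massless particles*, Phys. Lett. B 96 (1980) 59.

[5] A. Manenti, A. Stergiou and A. Vichi, *Implications of ANEC for SCFTs in four dimensions*, arXiv:1905.09293.

[6] Z. Komargodski, A. Miscioscia and F. K. Popov, *Regge's Inferno*, arXiv:2603.10197.

[7] T. Faulkner, R. G. Leigh, O. Parrikar and H. Wang, *Modular Hamiltonians for Deformed Half-Spaces and the Averaged Null Energy Condition*, arXiv:1605.08072.

[8] T. Hartman, S. Kundu and A. Tajdini, *Averaged Null Energy Condition from Causality*, arXiv:1610.05308.

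[9] F. Rosso, *Global aspects of conformal symmetry and the ANEC in dS and AdS*, arXiv:1912.08897.

[10] N. Iizuka, A. Ishibashi and K. Maeda, *Conformally invariant averaged null energy condition from AdS/CFT*, arXiv:1911.02654.

[11] M. Lüscher and G. Mack, *Global conformal invariance in quantum field theory*, Commun. Math. Phys. 41 (1975) 203.

[12] S. Bhattacharyya, S. Lahiri, R. Loganayagam and S. Minwalla, *Large rotating AdS black holes from fluid mechanics*, arXiv:0708.1770.

[13] H. Osborn and A. Petkou, *Implications of conformal invariance in field theories for general dimensions*, arXiv:hep-th/9307010.

[14] E. H. Lieb, *The classical limit of quantum spin systems*, Commun. Math. Phys. 31 (1973) 327.

[15] B. Simon, *The classical limit of quantum partition functions*, Commun. Math. Phys. 71 (1980) 247.
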